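# Weak–strong uniqueness for the Euler equations in exponential spaces by doubling the variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rosa, Inversi and Stefani proved weak–strong uniqueness for admissible solutions of the incompressible Euler equations in $L^\infty_tL^{2+\sigma}_x$, when one solution has symmetric gradient in $L^1_tL^{\exp}_x$. We give a self-contained proof of about one page. Comparing the two solutions at two different points gives an exact identity with no commutator terms, and Jensen's inequality turns this identity into a closed differential inequality. The same computation proves their vanishing-viscosity theorem with an explicit rate. It also lets us remove, from both theorems, the $L^{2+\sigma}$ hypothesis on the weak solution.

## 1. Introduction

### Setting

Let $\mathcal H$ be the space of divergence-free fields in $L^2(\mathbb R^d;\mathbb R^d)$, with inner product $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$ and use the Frobenius norm for matrices. Put
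$$
\nabla^sU=\tfrac12(\nabla U+\nabla U^{T}),\qquad \psi(s)=e^s-1,\qquad 
\|F\|_{L^{\exp}}=\inf\Big\{\lambda>0:\int\psi(|F|/\lambda)\le1\Big\}.
$$

A *weak solution* with viscosity $\nu\ge0$ and datum $u_0\in\mathcal H$ is a weakly continuous map $u:[0,T]\to\mathcal H$ such that
$$
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\!\!\int\big(u\otimes u:\nabla\varphi+\nu\,u\cdot\Delta\varphi\big)\,dx\,ds \tag{1}
$$
for all $t$ and all $\varphi\in\mathcal H\cap\bigcap_kH^k$. The case $\nu=0$ is the Euler system. The solution is *admissible* if $\|u(t)\|_2\le\|u_0\|_2$ for all $t$. For $\nu>0$, it is a *Leray–Hopf solution* if
$$
\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds\le\|u_0\|_2^2\qquad\text{for all }t.
$$
These definitions cover the solutions considered in [6]. As there, a solution in $L^\infty_tL^2_x$ is identified with its weakly continuous representative [5, Appendix A].

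### Known results

Weak–strong uniqueness is classical when the strong solution $U$ satisfies $\nabla^sU\in L^1_tL^\infty_x$; see Lions [9], Brenier–De Lellis–Székelyhidi [1] and the survey [11]. Uniqueness with unbounded gradients goes back to Yudovich [12]. Mucha and Rusin [10] proved uniqueness and an inviscid limit for solutions in $L^\infty_tL^{2+\sigma}_x$ with gradient in $L^1_t\mathrm{BMO}_x$. In the other direction, admissible solutions on the torus can be non-unique for data in $W^{1,r}$, for any finite $r>2$ [3].

The main theorem of De Rosa, Inversi and Stefani is the following.

**Theorem A** ([6, Theorem 1.5]). *Let $\sigma>0$, and let $u,U\in L^\infty(0,T;L^{2+\sigma})$ be admissible weak solutions of the Euler equations with the same datum $u_0\in\mathcal H$. If $\nabla^sU\in L^1(0,T;L^{\exp})$, then $u=U$.*

In [6] the two solutions may have different exponents $\sigma$. Interpolation with $L^2$ reduces that case to a common one.

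To my knowledge, the only proof in the literature is the original one. It has four parts:

1. a logarithmic interpolation inequality, obtained from Orlicz duality;
2. energy conservation for $U$, obtained from a commutator estimate;
3. the relative energy inequality, which requires a second commutator limit;
4. a truncation of $|u-U|^2$ and a short-time Grönwall argument, which is then iterated with the help of part 2.

### What is new

Section 2 is a complete proof of Theorem A that uses no commutator estimate, energy conservation, truncation or iteration in time. The idea is to compare $u(x)$ with $U(y)$ and average against a kernel $\rho_\varepsilon(x-y)$. This produces a single scalar function $z(t)$ whose derivative is given by the exact identity (6), with no error terms, for every $\varepsilon>0$. One line of Jensen's and Hölder's inequalities then gives a differential inequality for $z$ on all of $[0,T]$.

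Sections 3 and 4 give two further applications of this computation. They are not needed for Theorem A. Throughout the paper we fix $f\in L^1(0,T)$ with $\|\nabla^sU(t)\|_{L^{\exp}}\le f(t)$, and set
$$
q=1+\frac\sigma2,\qquad p=\frac q{q-1},\qquad \beta=\exp\Big(-2p\int_0^Tf\Big).
$$

**Theorem B.** *Let $U$ be as in Theorem A, and let $u$ be a Leray–Hopf solution with viscosity $\nu>0$ and the same datum. Suppose that, for some constants $A,M>0$,*
$$
\int_0^T\|\nabla^sU\|_2^2\,dt\le A,\qquad 2\|u(t)\|_{2+\sigma}^2+2\|U(t)\|_{2+\sigma}^2\le M\quad\text{for a.e. }t.
$$
*If $(\nu A/M)^\beta\le\frac12$, then $\sup_t\|u(t)-U(t)\|_2^2\le2M(\nu A/M)^\beta$.*

This is the vanishing-viscosity theorem [6, Theorem 1.9], with explicit constants. The rate has the form found by Chemin [2] for planar flows with bounded vorticity.

The next result appears to be new.

**Theorem C.** *Let $U$ be as in Theorem A. There are $C,\alpha>0$, depending only on $U,d,\sigma,T$, such that every admissible weak solution $u$ with viscosity $\nu\in[0,1]$ and the same datum satisfies*
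$$
\sup_{t\in[0,T]}\|u(t)-U(t)\|_2^2\le C\nu^\alpha .
$$

Thus $U$ is unique among *all* admissible weak solutions of the Euler equations. Moreover, Leray–Hopf solutions converge to $U$ without any uniform $L^{2+\sigma}$ bound being assumed.

### Sources of the ideas

Doubling the variables is Kruzhkov's method for scalar conservation laws [8]. For $u=U$, differentiating the mollified correlation as in (4) is the starting point of Duchon and Robert [7]. The elementary vector identity behind (5) is also used in [6]. Step 2 is a form of the usual entropy inequality; see [4] for a related use of exponential integrability. Step 3 is the Osgood-type argument familiar from Yudovich's theory.

## 2. Proof of Theorem A

Write $S=\nabla^sU$. Since $s^r\le C_r\psi(s)$ for $1\le r<\infty$, we have $S(t)\in L^2\cap L^p$ for a.e. $t$. At those times $U(t)\in H^1$, because Plancherel's theorem and $\operatorname{div}U=0$ give $\|\nabla U\|_2^2=2\|S\|_2^2$.

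Let $\rho_\varepsilon$ be the heat kernel, and write $v_\varepsilon=\rho_\varepsilon*v=e^{\varepsilon\Delta}v$. For $\varepsilon>0$ define
$$
g(y,t)=\int\rho_\varepsilon(x-y)\,|u(x,t)-U(y,t)|^2\,dx,\qquad 
z(t)=\varepsilon+2\|u_0\|_2^2-2\langle u_\varepsilon(t),U(t)\rangle .
$$
Expanding the square and using admissibility, we get
$$
0\le\int g\,dy=\|u\|_2^2+\|U\|_2^2-2\langle u_\varepsilon,U\rangle\le z-\varepsilon. \tag{2}
$$
Since $u,U\in L^\infty_tL^{2q}_x$, there is a constant $M>0$, independent of $\varepsilon$, such that for a.e. $t$
$$
\|g\|_q\le2\big\|(|u|^2)_\varepsilon\big\|_q+2\|U\|_{2q}^2\le M. \tag{3}
$$

**Step 1: an exact identity.** For $v\in\mathcal H$ we have $\|\nabla v_{\varepsilon/2}\|_\infty\le C_\varepsilon\|v\|_2$. Testing (1) with $v_{\varepsilon/2}$ therefore shows that $u_{\varepsilon/2}$ is a Lipschitz curve in $\mathcal H$, with $\langle\partial_tu_{\varepsilon/2},v\rangle=\int u\otimes u:\nabla v_{\varepsilon/2}$. The same holds for $U$. Hence $\langle u_\varepsilon,U\rangle=\langle u_{\varepsilon/2},U_{\varepsilon/2}\rangle$ is Lipschitz, and for a.e. $t$
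$$
\frac d{dt}\langle u_\varepsilon,U\rangle=\int u\otimes u:\nabla U_\varepsilon+\int U\otimes U:\nabla u_\varepsilon . \tag{4}
$$

By symmetry of $u\otimes u$, the first integral equals $\int S_\varepsilon u\cdot u$. For the second, $U\in H^1$ gives $U\otimes U\in W^{1,1}$, and the product rule gives
$$
\operatorname{div}(U\otimes U)=(U\cdot\nabla)U=2SU-\tfrac12\nabla|U|^2 .
$$
For $v\in\mathcal H$, the field $v_\varepsilon$ is divergence-free and lies in $W^{1,\infty}$. Integration by parts thus yields
$$
\int U\otimes U:\nabla v_\varepsilon=-2\int SU\cdot v_\varepsilon . \tag{5}
$$
For $v=U$ this reads $\int S_\varepsilon U\cdot U=-2\int SU\cdot U_\varepsilon$. As $S\in L^p$ and $U\in L^{2q}$, Hölder's inequality lets us send $\varepsilon\to0$ in this equality, and we find $\int SU\cdot U=0$.

Using (5) with $v=u$ and adding this vanishing integral, we rewrite the right side of (4) as
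$$
\int\big(S_\varepsilon u\cdot u-2\,SU\cdot u_\varepsilon+SU\cdot U\big).
$$
This is an expanded square. By Fubini's theorem, which applies because $|S|_\varepsilon|u|^2$ and $|S||U|^2$ are integrable,
$$
z'=-2\iint\rho_\varepsilon(x-y)\;S(y)\big(u(x)-U(y)\big)\cdot\big(u(x)-U(y)\big)\,dx\,dy . \tag{6}
$$
In particular, $|z'|\le2\int|S|\,g\,dy$.

**Step 2: Jensen's inequality.** We claim that, for a.e. $t$,
$$
\int|S|\,g\,dy\le pf\,z\log(1+M/z). \tag{7}
$$
If $f(t)=0$, then $S(t)=0$ and there is nothing to prove. Otherwise $\int\psi(|S|/f)\le1$. Since $(a-1)^p\le a^p-1$ for $a\ge1$, we have $\psi(s/p)^p\le\psi(s)$, and so $\|\psi(|S|/(pf))\|_p\le1$.

By (2), the measure $g\,dy/z$ has mass at most one. Jensen's inequality applies to it because $\psi$ is convex and $\psi(0)=0$. Together with Hölder's inequality and (3), it gives
$$
\psi\Big(\int\frac{|S|}{pf}\,\frac gz\,dy\Big)\le\int\psi\Big(\frac{|S|}{pf}\Big)\frac gz\,dy\le\frac{\|g\|_q}z\le\frac Mz ,
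$$
which is (7).

**Step 3: integration.** The function $\Lambda=\log(1+M/z)$ is positive and Lipschitz, and $\Lambda'=-\frac M{z+M}\frac{z'}z$. By (6) and (7), $|\Lambda'|\le2pf\Lambda$. Hence $\Lambda(t)\ge b\Lambda(s)$ whenever $s,t\in[0,T]$ and $0<b\le\exp(-2p|\int_s^tf|)$. Since $e^{-\Lambda}=z/(z+M)\le z/M$, this gives
$$
\frac{z(t)}{z(t)+M}\le\Big(\frac{z(s)}M\Big)^{b}. \tag{8}
$$
Take $s=0$ and $b=\beta$, and let $\varepsilon\to0$. Then $z(0)\to0$, so $z(t)\to0$ for every $t$. By admissibility,
$$
\|u(t)-U(t)\|_2^2\le2\|u_0\|_2^2-2\langle u(t),U(t)\rangle=\lim_{\varepsilon\to0}z(t)=0 .\qquad\blacksquare
$$

## 3. Proof of Theorem B

Define $g$ and $z$ as before. When $u$ has viscosity $\nu$, the only change in Step 1 is the additional term $\nu\langle u,\Delta U_\varepsilon\rangle$ on the right of (4). Thus
$$
|z'|\le2\int|S|\,g\,dy+2\nu\,|\langle u,\Delta U_\varepsilon\rangle| . \tag{9}
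$$
For a Leray–Hopf solution,
$$
2|\langle u,\Delta U_\varepsilon\rangle|\le2\|\nabla u\|_2\|\nabla U\|_2\le2\|\nabla u\|_2^2+\|S\|_2^2 .
$$
Therefore the absolutely continuous function
$$
\tilde z(t)=z(t)+\nu A-\nu\int_0^t\big(2\|\nabla u\|_2^2+\|S\|_2^2\big)\,ds
$$
satisfies $\tilde z'\le2\int|S|\,g\,dy$. By the energy inequalities for $u$ and $U$, it also satisfies (2), and
$$
\lim_{\varepsilon\to0}\tilde z(t)\ge E(t):=\|u(t)-U(t)\|_2^2 .
$$

Step 2 thus applies to $\tilde z$. For $s\le t$, the proof of (8) uses only an upper bound on the derivative, so (8) holds for $\tilde z$ with $s=0$ and $b=\beta$. Since $\tilde z(0)\to\nu A$ as $\varepsilon\to0$, we obtain
$$
\frac{E(t)}{E(t)+M}\le\Big(\frac{\nu A}M\Big)^\beta .
$$
If the right side is at most $\frac12$, then $E(t)\le M$, and hence $E(t)\le2M(\nu A/M)^\beta$. $\blacksquare$

## 4. Proof of Theorem C

Step 1, and with it (9), uses only $u\in L^\infty_tL^2_x$. The hypothesis $u\in L^\infty_tL^{2+\sigma}_x$ served only to make $M$ independent of $\varepsilon$. Without it, $M$ grows like a power of $1/\varepsilon$, and a little regularity of $U$ compensates for this.

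Below, $0<\varepsilon\le1$, we take $f=\|S\|_{L^{\exp}}$, and all constants depend only on $U,d,\sigma,T$. Note that $z\le1+4\|u_0\|_2^2$.

**Regularity of $U$.** Apply Section 2 to the pair $(U,U)$. The conclusion $z(t)\to0$ now says that $\|U(t)\|_2=\|u_0\|_2$ for all $t$. Fix a time $s$ with $U(s)\in H^1$. By Plancherel's theorem,
$$
z(s)=\varepsilon+2\langle U(s)-U_\varepsilon(s),U(s)\rangle\le\varepsilon+2\varepsilon\|\nabla U(s)\|_2^2 .
$$
Estimate (8) holds for $t$ on either side of $s$, so $z(t)\le C\varepsilon^\beta$ on $[0,T]$. By Cauchy–Schwarz, $|U_\varepsilon-U|^2\le g$. Setting $\gamma=\beta/2$ and using (2), we get
$$
\|U_\varepsilon(t)-U(t)\|_2\le C\varepsilon^\gamma\qquad\text{for all }t\in[0,T]. \tag{10}
$$

**Comparison with $u$.** Now let $g$ and $z$ refer to the pair $(u,U)$, and put
$$
D(t)=2\|u_0\|_2^2-2\langle u(t),U(t)\rangle\ge\|u(t)-U(t)\|_2^2 .
$$
Since $z-D=\varepsilon+2\langle u,U-U_\varepsilon\rangle$, estimate (10) gives
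$$
|z-D|\le C\varepsilon^\gamma . \tag{11}
$$

By Young's inequality, $\|(|u|^2)_\varepsilon\|_q\le\|\rho_\varepsilon\|_q\|u_0\|_2^2\le C\varepsilon^{-d}$. So (3), and hence (7), holds with $M=K\varepsilon^{-d}$ for a suitable constant $K$. We take $K\ge2+8\|u_0\|_2^2$, so that $M\ge2z$ and $\Lambda\ge1$.

Suppose that $\nu\le\varepsilon^2$. Since $\|\Delta U_\varepsilon\|_2\le\|u_0\|_2/\varepsilon$ and $z\ge\varepsilon$, the last term of (9) is at most $2\|u_0\|_2^2\,z$. Consequently
$$
|\Lambda'|\le F\Lambda,\qquad F:=2pf+2\|u_0\|_2^2\in L^1(0,T),
$$
and (8) holds with $F$ in place of $2pf$.

Define $b\in(0,1)$ by $\gamma b-d(1-b)=\gamma/2$. Choose $0=t_0<\dots<t_N=T$ with $\int_{t_j}^{t_{j+1}}F\le\log(1/b)$. This partition does not depend on $u$, $\nu$ or $\varepsilon$. On $[t_j,t_{j+1}]$, estimate (8) gives $z(t)\le2M^{1-b}z(t_j)^b$. Combined with (11), this shows that, whenever $\nu\le\varepsilon^2$,
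$$
D(t_j)\le C_j\varepsilon^\gamma\quad\Longrightarrow\quad D\le C_{j+1}\varepsilon^{\gamma/2}\ \text{ on }[t_j,t_{j+1}], \tag{12}
$$
where $C_{j+1}$ depends only on $C_j,U,d,\sigma,T$.

Let $\delta\in(0,1]$ satisfy $\nu\le\delta^2$. Starting from $D(0)=0$, apply (12) for $j=0,\dots,N-1$ with $\varepsilon=\delta^{2^{-j}}\ge\delta$. This yields $D\le C\delta^{\gamma2^{-N}}$ on $[0,T]$. Take $\delta=\sqrt\nu$ if $\nu>0$, and let $\delta\to0$ if $\nu=0$. The theorem follows with $\alpha=\gamma2^{-N-1}$. $\blacksquare$

## References

1. Y. Brenier, C. De Lellis, L. Székelyhidi Jr., *Weak-strong uniqueness for measure-valued solutions*, Comm. Math. Phys. 305 (2011), 351–361.
2. J.-Y. Chemin, *A remark on the inviscid limit for two-dimensional incompressible fluids*, Comm. Partial Differential Equations 21 (1996), 1771–1779.
3. A. Cheskidov, Z. Zeng, D. Zhang, *Admissible solutions of the Euler equations*, arXiv:2610.22491.
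4. P. Constantin, T. D. Drivas, T. M. Elgindi, *Inviscid limit of vorticity distributions in the Yudovich class*, Comm. Pure Appl. Math. 75 (2022), 60–82.
5. C. De Lellis, L. Székelyhidi Jr., *On admissibility criteria for weak solutions of the Euler equations*, Arch. Ration. Mech. Anal. 195 (2010), 225–260.
6. L. De Rosa, M. Inversi, G. Stefani, *Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces*, J. Differential Equations 366 (2023), 833–861; arXiv:2204.12779.
7. J. Duchon, R. Robert, *Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations*, Nonlinearity 13 (2000), 249–255.
8. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970), 228–255.
9. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.
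10. P. B. Mucha, W. M. Rusin, *Zygmund spaces, inviscid limit and uniqueness of Euler flows*, Comm. Math. Phys. 280 (2008), 831–841.
11. E. Wiedemann, *Weak-strong uniqueness in fluid dynamics*, arXiv:1705.04220.
12. V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032–1066.
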